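\documentclass{amsart}
\usepackage{amssymb,amsmath,eucal}

\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\spec}{\mathsf{Spec}}
\DeclareMathOperator{\Proj}{\mathsf{Proj}}
\DeclareMathOperator{\ann}{\mathsf{ann}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\modd}{mod}
\newcommand{\cc}{\mathcal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem*{defs}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Reconstructing projective schemes by means of annihilators}
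\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a positively graded commutative coherent ring of finite
type over $A_0$. A short proof is given of the theorems of Garkusha
and Prest which classify the tensor Serre subcategories of $\qgr A$
by their supports and recover the scheme $\Proj A$ from them. Both
are deduced from a Nullstellensatz for the annihilators of the
objects of a Serre subcategory. No use is made of injective modules,
of Gabriel filters or of the duality theory of spectral spaces.
\end{abstract}

\maketitle

\section{Introduction}

The idea of classifying subcategories by supports, and of recovering
a scheme from an abelian category, goes back to Gabriel's work on
noetherian schemes~\cite{Ga}. For perfect complexes the
classification is due to Thomason~\cite{T} and the reconstruction to
Balmer~\cite{B1,B}. Buan, Krause and Solberg~\cite{BKS} put the
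abelian and triangulated cases on the same footing by attaching a
ringed space to a lattice of tensor subcategories.

Garkusha and Prest removed the noetherian hypothesis, first for
affine schemes~\cite{GP} and then for projective ones~\cite{GP1}.
Let $A=\bigoplus_{j\geq0}A_j$ be a commutative graded coherent ring
of finite type over $A_0$, and let $\qgr A$ be the quotient of the
category of finitely presented graded modules by the Serre
subcategory generated by the shifts of $A_0$. The support $\supp M$
of a graded module is the set of $P\in\Proj A$ at which its
homogeneous localization $M_P$ is non-zero. The main results
of~\cite{GP1} are as follows.

\begin{theo}[Classification]
The map $\cc S\mapsto\bigcup_{M\in\cc S}\supp M$ is a bijection
between
\begin{enumerate}
\item the tensor Serre subcategories of $\qgr A$, and
\item the subsets of $\Proj A$ which are unions of closed sets with
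quasi-compact complement.
\end{enumerate}
Its inverse sends $Y$ to $\{M\in\qgr A\mid\supp M\subseteq Y\}$.
\end{theo}

The ringed space in the second theorem is the one attached to the
lattice of tensor Serre subcategories. Its definition is recalled in
Section~\ref{s:spec}.

\begin{theo}[Reconstruction]
The map $P\mapsto\{M\in\qgr A\mid M_P=0\}$ underlies a natural
isomorphism of ringed spaces
$$(\Proj A,\cc O_{\Proj A})\xrightarrow{\ \sim\ }
  (\spec(\qgr A),\cc O_{\qgr A}).$$
\end{theo}

The original proof of the classification passes through the
indecomposable injective graded modules. It rests on the theorem of
Herzog and Krause~\cite{H,Kr} on the Ziegler spectrum of a locally
coherent category, and on a comparison of that spectrum with
$\Proj A$. The reconstruction then uses Hochster duality~\cite{Hoc},
Stone duality and a computation of stalks. The shortest route to the
classification known to us comes from the sequel~\cite{GP2}, where
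the tensor torsion classes of finite type in the Grothendieck
category $\QGr A$ are classified without assuming coherence. There
one translates torsion classes into Gabriel filters of finite type
and classifies the filters. To return to $\qgr A$ one still needs the
Herzog--Krause correspondence between torsion classes of finite type
and Serre subcategories. For quasi-coherent sheaves on general
schemes see Garkusha~\cite{G}.

The aim of this paper is to prove both theorems, under the same
hypotheses, by working directly with finitely presented modules. We
show that if the zero set of a graded ideal $K$ lies in the support
of $\cc S$, then $K$ contains the annihilator of an object of $\cc S$
(Theorem~\ref{null}). This takes one short exact sequence and one use
of Zorn's lemma. The case $K=\ann M$ is the classification. The case
where $K$ is a directed union of annihilators gives the points of
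$\spec(\qgr A)$, so no duality theorem is needed. The two structure
sheaves are then compared inside the product of the local rings of
$\Proj A$. Beyond elementary facts about graded modules and $\Proj$,
we quote only the formal properties of quotient categories.

Both steps in the proof of Theorem~\ref{null} have precedents. For
ungraded coherent rings, Lemma~\ref{product} is contained in recent
work of Zhao~\cite[Theorem~2.3]{Zh}. Zhao also describes by its
support the Serre subcategory generated by one
module~\cite[Proposition~2.4]{Zh}, and refers to~\cite{GP} for the
general classification. That an ideal maximal outside a
multiplicative filter is prime is classical; see~\cite[VI.6]{St} and
Lam--Reyes~\cite{LR}. It is applied to Gabriel filters in~\cite{GP2}.
The contribution here is the observation that these two steps suffice
for both theorems, together with the direct arguments of
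Section~\ref{s:spec}.

From now on $A$ is as above and $X=\Proj A$. All modules and ideals
are graded. We do not assume that $A$ is generated in degree one.

\section{Preliminaries}

This section fixes notation and lists the standard facts to be used.

We write $\Gr A$ for the category of graded modules and maps of
degree zero, and $\gr A$ for the full subcategory of finitely
presented modules. Shifts are given by $M(d)_j=M_{d+j}$. As $A$ is
coherent, $\gr A$ is closed under kernels and cokernels in $\Gr A$.
As $A$ is of finite type over $A_0$, the ideal
$A_+=\bigoplus_{j>0}A_j$ is finitely generated, and so
$A_0=A/A_+$ lies in $\gr A$.

The points of $X$ are the prime ideals not containing $A_+$;
primality may be tested on homogeneous elements. Put
$V(I)=\{P\in X\mid I\subseteq P\}$ and $D(I)=X\setminus V(I)$. The
graded modules $M_P$ and $M_a$ are obtained from $M$ by inverting,
respectively, all homogeneous elements outside $P$ and a single
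homogeneous element $a$. The degree zero parts of $A_P$ and $A_a$ are
denoted by $A_{(P)}$ and $A_{(a)}$. By definition $\cc O_X$ is a
subsheaf of $U\mapsto\prod_{P\in U}A_{(P)}$. The sets $D(a)$, with
$a\in A_+$ homogeneous, form a basis of affine open sets, and
$\cc O_X(D(a))=A_{(a)}$ (see~\cite[II.2.5]{Har}).

It follows that the quasi-compact open subsets of $X$ are the sets
$D(I)$ with $I$ finitely generated. Indeed, since $D(I)=D(IA_+)$,
these are just the finite unions of basic open sets. The subsets in
part~(2) of the Classification Theorem are therefore the unions of
sets $V(I)$ with $I$ finitely generated. Since
$V(I)\cap V(J)=V(I+J)$ and $V(0)=X$, they are the open sets of a
topology on the set $X$. We denote this space by $X^*$.

\begin{lem}\label{ann}
If $M$ is finitely generated, then $\supp M=V(\ann M)$ and $A/\ann M$
embeds in a finite direct sum of shifts of $M$. If $M\in\gr A$, then
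$\ann M$ is finitely generated.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_n$ be homogeneous generators, of degrees
$d_1,\dots,d_n$. We have $M_P=0$ exactly when each $x_i$ is killed by
a homogeneous element outside $P$. Taking the product of these
elements, we see that this means $\ann M\not\subseteq P$. The other
assertions hold because $\ann M$ is the kernel of the map
$A\to\bigoplus_iM(d_i)$ sending $1$ to $(x_1,\dots,x_n)$.
\end{proof}

A \emph{Serre subcategory} $\cc S$ of an abelian category $\cc C$ is
a non-empty full subcategory closed under subobjects, quotients and
extensions. We use the following properties of the abelian category
$\cc C/\cc S$ (see~\cite[III.1]{Ga}). It has the same objects as
$\cc C$. The quotient functor is exact and kills precisely the
objects of $\cc S$. An exact functor $F$ from $\cc C$ to an abelian
category which kills $\cc S$ factors uniquely through an exact
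functor on $\cc C/\cc S$. Note that if $F$ kills no other objects,
then the induced functor is faithful, because an exact functor which
kills a morphism kills its image.

\section{A Nullstellensatz for Serre subcategories}

In this section $\cc S$ is a Serre subcategory of $\gr A$ which is
closed under shifts and contains $A/A_+$. Put
$$\supp\cc S=\bigcup_{N\in\cc S}\supp N,\qquad
  \ann\cc S=\{\ann N\mid N\in\cc S\}.$$
By Lemma~\ref{ann}, $\ann\cc S$ is a set of finitely generated
ideals, and a point of $X$ lies in $\supp\cc S$ if and only if it
contains one of them.

\begin{lem}\label{product}
\begin{enumerate}
\item A module $M\in\gr A$ which is killed by an ideal in $\ann\cc S$
belongs to $\cc S$.
\item If $I,J\in\ann\cc S$, then $IJ\in\ann\cc S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $IM=0$ with $I\in\ann\cc S$. Then $A/I\in\cc S$ by
Lemma~\ref{ann}, and $M$ is a quotient of a finite direct sum of
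shifts of $A/I$.

(2) The outer terms of the exact sequence
$$0\to I/IJ\to A/IJ\to A/I\to0$$
in $\gr A$ are killed by $J$ and by $I$ respectively. By~(1) they lie
in $\cc S$. Hence so does $A/IJ$, whose annihilator is $IJ$.
\end{proof}

Everything that follows rests on the next statement, in which $K$
need not be finitely generated.

\begin{thm}\label{null}
If $K$ is an ideal with $V(K)\subseteq\supp\cc S$, then $K$ contains
a member of $\ann\cc S$.
\end{thm}

\begin{proof}
Suppose not. The members of $\ann\cc S$ are finitely generated, so by
Zorn's lemma there is an ideal $P\supseteq K$ which is maximal among
those containing none of them. In particular $A_+\not\subseteq P$.
Let $a,b\notin P$ be homogeneous. By maximality there are
$I,J\in\ann\cc S$ with $I\subseteq P+aA$ and $J\subseteq P+bA$. Then
$P+abA$ contains $IJ$, which is in $\ann\cc S$ by
Lemma~\ref{product}(2). Hence $ab\notin P$. Thus $P$ is a point of
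$V(K)$ outside $\supp\cc S$, contrary to the hypothesis.
\end{proof}

\begin{cor}\label{member}
If $M\in\gr A$ and $\supp M\subseteq\supp\cc S$, then $M\in\cc S$.
\end{cor}

\begin{proof}
Take $K=\ann M$ and apply Lemma~\ref{product}(1).
\end{proof}

\section{The category $\qgr A$ and its tensor product}

Let $\tors A$ be the Serre subcategory of $\gr A$ generated by the
shifts of $A/A_+$. It is closed under shifts, since these permute its
generators. By definition $\qgr A=\gr A/\tors A$. Its objects are
thus the finitely presented modules, and we write $\cc O$ for the
object $A$. For $P\in X$ the exact functor $M\mapsto M_P$ kills the
shifts of $A/A_+$. It therefore induces an exact functor
$\qgr A\to\Gr A_P$, and supports make sense in $\qgr A$.

The tensor product of $M,N\in\qgr A$ is the object represented by
$M\otimes_AN$. A Serre subcategory $\cc S$ of $\qgr A$ is called
\emph{tensor} if it contains this object whenever $M\in\cc S$ and
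$N\in\qgr A$.

The rest of this section serves only to check that these conventions
agree with those of~\cite{GP1}. Let $\Tors A$ be the localizing
subcategory of $\Gr A$ generated by $\tors A$, and let
$Q:\Gr A\to\Gr A$ be the associated localization functor
(see~\cite[III.2]{Ga}). It inverts the maps whose kernel and cokernel
lie in $\Tors A$, and the natural map $\lambda_M:M\to Q(M)$ is of
this kind. In~\cite{GP1} an object $M$ of $\qgr A$ is identified with
the module $Q(M)$, its support is that of $Q(M)$, and the tensor
product of $M$ and $N$ is $Q(Q(M)\otimes Q(N))$.

\begin{lem}
For all modules $M,N$ and all $P\in X$ one has $Q(M)_P\cong M_P$ and
$Q(Q(M)\otimes Q(N))\cong Q(M\otimes N)$.
\end{lem}

\begin{proof}
The modules with empty support form a localizing subcategory, which
contains $\tors A$ and hence $\Tors A$. Conversely, let $T$ have
empty support and let $x\in T$ be homogeneous. Then
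$V(\ann x)=\supp Ax=\emptyset$. Theorem~\ref{null} and
Lemma~\ref{product}(1), applied to $\tors A$, give an ideal
$I\subseteq\ann x$ with $A/I\in\tors A$. So each such $Ax$ lies in
$\Tors A$, and hence so does $T$.

It follows that $\lambda_M$ and $\lambda_N$ become invertible at
every $P\in X$. The same is then true of
$\lambda_M\otimes\lambda_N$. Its kernel and cokernel have empty
support, so $Q$ inverts it.
\end{proof}

\section{Classifying tensor Serre subcategories}

Let $L$ be the lattice of tensor Serre subcategories of $\qgr A$. The
preimage in $\gr A$ of any $\cc S\in L$ is a Serre subcategory
containing $A/A_+$, and it is closed under shifts because
$M(d)\cong M\otimes A(d)$. It has the same objects as $\cc S$, so
Theorem~\ref{null} and Corollary~\ref{member} apply to $\cc S$. For
$Y\subseteq X$ put
$$\cc S(Y)=\{M\in\qgr A\mid\supp M\subseteq Y\}.$$

\begin{thm}[Classification]\label{class}
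The maps $\cc S\mapsto\supp\cc S$ and $Y\mapsto\cc S(Y)$ are mutually
inverse isomorphisms between $L$ and the lattice of open subsets of
$X^*$.
\end{thm}

\begin{proof}
The set $\supp\cc S$ is open in $X^*$ by Lemma~\ref{ann}. We have
$\cc S(Y)\in L$ because localization is exact and commutes with
tensor products. Both maps preserve inclusions.
Corollary~\ref{member} gives $\cc S(\supp\cc S)=\cc S$. Finally, let
$Y=\bigcup_iV(I_i)$ with each $I_i$ finitely generated. The modules
$A/I_i$ lie in $\cc S(Y)$ and their supports cover $Y$, whence
$\supp\cc S(Y)=Y$.
\end{proof}

\section{The prime spectrum and its structure sheaf}\label{s:spec}

We begin with the underlying space. As in~\cite{GP1}, the
multiplication on $L$ is intersection.

\begin{defs}[Buan, Krause, Solberg~\cite{BKS}]
An element $\cc P\neq\qgr A$ of $L$ is \emph{prime} if, for
$\cc S,\cc T\in L$, the inclusion $\cc S\cap\cc T\subseteq\cc P$
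forces $\cc S\subseteq\cc P$ or $\cc T\subseteq\cc P$. The primes
form a space $\spec L$ whose open sets are
$$D(\cc S)=\{\cc P\mid\cc S\not\subseteq\cc P\},\qquad\cc S\in L.$$
The space $\spec(\qgr A)$ has the same points. Its open sets are the
unions of complements of quasi-compact open subsets of $\spec L$.
\end{defs}

\begin{prop}\label{space}
The formula $f(P)=\{M\in\qgr A\mid M_P=0\}$ defines a homeomorphism
$f:X\to\spec(\qgr A)$.
\end{prop}

\begin{proof}
Clearly $f(P)\in L$ and $\cc O\notin f(P)$. For $\cc S\in L$ we have
\begin{equation}\label{fP}
\cc S\not\subseteq f(P)\iff P\in\supp\cc S.
\end{equation}
By Theorem~\ref{class},
$\supp(\cc S\cap\cc T)=\supp\cc S\cap\supp\cc T$, so $f(P)$ is prime.
A homogeneous element $a$ lies in $P$ if and only if
$A/aA\notin f(P)$, so $f$ is injective.

To see that $f$ is surjective, let $\cc P$ be prime. Let $\Sigma$ be
the set of finitely generated ideals $I$ with
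$V(I)\not\subseteq\supp\cc P$, or equivalently, by
Theorem~\ref{class}, with $\cc S(V(I))\not\subseteq\cc P$. Since
$$\cc S(V(0))=\qgr A,\qquad\cc S(V(I+J))=\cc S(V(I))\cap\cc S(V(J)),$$
the set $\Sigma$ contains $0$ and is closed under sums. The union $K$
of its members is therefore an ideal. A finitely generated ideal
inside $K$ is contained in a member of $\Sigma$, and so is itself in
$\Sigma$. By Lemma~\ref{ann} and Corollary~\ref{member} it follows
that
\begin{equation}\label{K}
M\notin\cc P\iff\ann M\in\Sigma\iff\ann M\subseteq K.
\end{equation}
Thus $K$ contains no member of $\ann\cc P$, and Theorem~\ref{null}
yields a point $P\in V(K)$ outside $\supp\cc P$. Then
$\cc P\subseteq f(P)$ by~\eqref{fP}. If $M\notin\cc P$, then
$\ann M\subseteq P$ by~\eqref{K}, so $M\notin f(P)$. Hence
$\cc P=f(P)$.

By~\eqref{fP} we have $f^{-1}(D(\cc S))=\supp\cc S$, so $f$ is a
homeomorphism from $X^*$ to $\spec L$. It remains to show that the
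quasi-compact open subsets of $X^*$ are the sets $V(I)$ with $I$
finitely generated, for the complements of these form a basis of $X$.
A quasi-compact open subset of $X^*$ is a finite union of such sets,
and is one of them because $V(I)\cup V(J)=V(IJ)$. Conversely, let
$V(I)\subseteq\bigcup_iV(I_i)$, all the ideals being finitely
generated. The objects whose support is covered by finitely many of
the $V(I_i)$ form a member of $L$ with support $\bigcup_iV(I_i)$. It
contains $A/I$ by Corollary~\ref{member}, so finitely many of the
$V(I_i)$ cover $V(I)$.
\end{proof}

We now identify $\spec(\qgr A)$ with $X$ by means of $f$. The set of
primes not containing an object $M$ then becomes $\supp M$. For an
open subset $U$ of $X$ put
$$\cc S_U=\cc S(X\setminus U),\qquad
  \cc E(U)=\End_{\qgr A/\cc S_U}(\cc O).$$
The quotient functors make $\cc E$ a presheaf of rings, and
$\cc O_{\qgr A}$ is defined to be its sheafification
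(see~\cite{B,BKS,GP1}). We compute $\cc E$ on basic open sets;
compare the treatment of perfect complexes by Kock and
Pitsch~\cite{KP}.

\begin{thm}[Reconstruction]\label{recon}
The localization functors $M\mapsto M_P$ induce an isomorphism
$\cc O_{\qgr A}\cong\cc O_X$. Hence $f$ is an isomorphism of ringed
spaces.
\end{thm}

\begin{proof}
The exact functor
$$\qgr A\to\prod_{P\in U}\Gr A_P,\qquad M\mapsto(M_P)_{P\in U},$$
kills precisely the objects of $\cc S_U$. It therefore induces a
faithful functor on $\qgr A/\cc S_U$. The endomorphism ring of $A_P$
in $\Gr A_P$ is $A_{(P)}$, so we obtain injective ring homomorphisms
$$\rho_U:\cc E(U)\to\prod_{P\in U}A_{(P)},$$
which commute with restriction. Thus $\cc E$ and $\cc O_X$ are
subpresheaves of one sheaf, and it suffices to prove that they agree
on a basis. So let $U=D(a)$ with $a\in A_+$ homogeneous. We must show
that the image of $\rho_U$ is $A_{(a)}$.

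The exact functor $M\mapsto M_a$ kills the shifts of $A/A_+$, so it
is defined on $\qgr A$. For $P\in U$ the module $M_P$ is a further
localization of $M_a$. Hence the kernel of this functor is a member
of $L$ which lies in $\cc S_U$ and contains $A/aA$. Its support is
thus $X\setminus U$, and it equals $\cc S_U$ by Theorem~\ref{class}.
The functor therefore descends to $\qgr A/\cc S_U$, and $\rho_U$
factors through $\End_{\Gr A_a}(A_a)=A_{(a)}$.

Conversely, let $b/a^n\in A_{(a)}$, with $b$ and $a^n$ of degree $d$,
and consider the multiplication maps $b,a^n:A(-d)\to A$. The kernel
and cokernel of the second are killed by $a^n$, so it is invertible
in $\qgr A/\cc S_U$. Then $b\circ(a^n)^{-1}$ is an element of
$\cc E(U)$, and $\rho_U$ sends it to $b/a^n$.
\end{proof}

\begin{rem}
The faithful functor above uses the whole graded module $M_P$, and
not only the stalk of the sheaf associated with $M$. The two can
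behave differently when $A$ is not generated in degree one. For
instance, if $A=k[x]$ with $k$ a field and $\deg x=2$, then $A(1)$
has non-empty support but its associated sheaf is zero.
\end{rem}

The same proofs cover the affine case. Given a commutative coherent
ring $R$, omit the gradings and replace $A_+$ by $R$ and $X$ by
$\spec R$. Then $\qgr A$ becomes the category $\modd R$ of finitely
presented modules, in which every Serre subcategory is tensor.
Theorem~\ref{class} becomes the classification of its Serre
subcategories in~\cite[Theorem~B]{GP}, and Theorem~\ref{recon}
recovers the scheme $\spec R$ from them.

\end{document}
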